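\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Invariants, symmetries and birational classification of the transfer maps of non-involutive Yang--Baxter maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
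\maketitle

\begin{abstract}
The monodromy matrix of a Yang--Baxter map supplies invariants of its transfer maps, and the Yang--Baxter equation supplies symmetries. We determine what else there is. We treat the maps associated with the nonlinear Schr\"odinger (NLS) and derivative nonlinear Schr\"odinger (DNLS) equations, and the maps with $r\times r$ binomial Lax matrices and a regular twist. For every period, we find all rational invariants of every transfer map of infinite order. In dimension greater than four, we also find its centraliser in the group of birational transformations, and we decide when two such maps are birationally conjugate. For example, the $n$-periodic staircase map with parameters $a\ne b$ and $n\ge2$ is classified by $a-b$ in the NLS case and by $a/b$ in the DNLS case.
\end{abstract}

\section{Introduction}

Yang--Baxter maps are the set-theoretical solutions of the quantum Yang--Baxter equation, whose study was proposed by Drinfel'd \cite{Dr}. Veselov \cite{V1,V2} attached commuting transfer maps to them, and showed that a Lax matrix yields invariants of these maps. Closely related maps come from periodic initial value problems on a staircase \cite{PNC}.

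Konstantinou-Rizos \cite{KR} considered the Yang--Baxter maps of the NLS and DNLS equations \cite{AY,KRM}. He constructed invariants of an $n$-periodic transfer map $T_n$ and proved that it is Liouville integrable. The map $T_n$ is a Cartesian product of $n$ Yang--Baxter maps; the staircase problem, where the factors interact, is raised in his conclusions. For binomial Lax matrices, Kouloukas and Papageorgiou \cite{KP1,KP2} obtained invariant Poisson structures, in which the spectral invariants commute. Several reductions of their maps are shown to be Liouville integrable in \cite{AKP}.

These results exhibit invariants and symmetries, but do not exclude further ones. Nor do they decide whether two transfer dynamics are equivalent, which Veselov \cite{V2} points out as a non-trivial problem. We answer these three questions in the birational category.
\begin{enumerate}
\item Every rational invariant of a transfer map of infinite order is a rational function of the spectral invariants, together with one linear invariant in the DNLS case (Theorem \ref{thm:inv}).
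\item Two such maps are conjugate exactly when their data agree, up to time reversal, after an affine change of the spectral parameter and a rescaling of the eigenvalue (Theorem \ref{thm:conj}).
\item The centraliser is an explicit group (Theorem \ref{thm:sym}). For the NLS and DNLS staircase maps, it is generated by the map itself, the spatial shift, gauge transformations and one more Darboux transformation.
\end{enumerate}
The last two results assume that the dimension exceeds four. In the NLS and DNLS cases, repeated parameters are allowed and no genericity is required.

The linearisation by eigenvector bundles that we use is classical \cite{Be,Ga}, and so is its application to discrete maps \cite{MV,KV}. Our work lies in the arithmetic of the spectral curve over the field of invariants. The idea of computing Mordell--Weil groups and endomorphisms from the total space of a linear system is taken from \cite{Wo,CG}. Torelli's theorem has been used in a similar way for universal Jacobians \cite{CKV}. For centralisers of birational maps of the plane, see \cite{Zh} and the references there.

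Section 2 introduces the Lax matrices and the transfer maps. Section 3 studies the generic spectral curve and proves the three theorems. Section 4 makes them explicit for the NLS and DNLS equations, and returns to the maps $T_n$ of \cite{KR}.

\section{Preliminaries}

For a birational transformation $T$ of a complex variety $X$, let $\Inv(T)$ be the field of rational functions $f$ with $f\circ T=f$. Let $\Sym(T)$ be the group of birational transformations commuting with $T$. Two maps $T,T'$ are \emph{conjugate} if $\Phi T=T'\Phi$ for some birational $\Phi$. We do not require $\Phi$ to preserve any Poisson structure.

\subsection{Lax representations}

A Lax matrix $L(x;a)$ of a parametric Yang--Baxter map $Y_{a,b}:(x,y)\mapsto(u,v)$ depends on a spectral parameter $\lambda$ and satisfies
\[
L(u;a)L(v;b)=L(y;b)L(x;a).
\]
We consider three families of $r\times r$ Lax matrices. In the first two, $r=2$, $x=(p,q)$ and $y=(p',q')$.

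\medskip\noindent\textbf{NLS} \cite{AY,KRM}. Here $a\in\C$,
\[
L=\begin{pmatrix}\lambda+a+pq&p\\ q&1\end{pmatrix},\qquad
u=\Big(p'-\frac{(a-b)p}{1+pq'},\,q'\Big),\quad v=\Big(p,\,q+\frac{(a-b)q'}{1+pq'}\Big).
\]

\noindent\textbf{DNLS} \cite{KRM}. Here $a\in\C^*$,
\[
L=\begin{pmatrix}\lambda+a+pq&p\\ \lambda q&\lambda\end{pmatrix},
\]
\[
u=\Big(p'+\frac{(a-b)p}{a-pq'},\,\frac{a-pq'}{b-pq'}\,q'\Big),\quad
v=\Big(\frac{b-pq'}{a-pq'}\,p,\,q+\frac{(b-a)q'}{b-pq'}\Big).
\]
If $\zeta$ is the spectral parameter of \cite{KR,KRM}, this is their Lax matrix, multiplied by $\lambda=\zeta^{-2}$ and conjugated by $\diag(\zeta,1)$.

\medskip\noindent\textbf{Binomial} \cite{KP2}. Here $r\ge2$, and $a=(\kappa_a,\Sigma_a)$ consists of an invertible diagonal matrix and a set of $r$ distinct numbers. The variable $x$ is a matrix with spectrum $\Sigma_a$, and
\[
L=\kappa_a(\lambda-x).
\]
We assume that distinct parameters have disjoint spectra.

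\medskip
In all three families $Y_{a,b}$ is birational, $Y_{a,a}(x,y)=(y,x)$, and $\det L$ has simple roots.

\subsection{Transfer maps}

Fix parameters $a_1,\dots,a_N$, not all equal. Let $\cP$ be the set of their values, and let $m=(m_a)\in\Z^{\cP}$ be the vector of multiplicities. Let $X$ be the space of tuples $(x_1,\dots,x_N)$, and put
\[
L_i=L(x_i;a_i),\qquad M=L_N\cdots L_1,\qquad \kappa=\lim_{\lambda\to\infty}\lambda^{-N}M .
\]
In the binomial case we assume that the twist $\kappa=\prod\kappa_{a_i}$ is \emph{regular}, that is, its diagonal entries are distinct.

There are two kinds of elementary moves, in which the parameters travel with the variables.
\begin{itemize}
\item $R_i$ replaces $(x_i,x_{i+1})$ by $(v,u)$, where $(u,v)=Y_{a_i,a_{i+1}}(x_i,x_{i+1})$. It does not change $M$.
\item $\rho$ sends $(x_1,\dots,x_N)$ to $(x_2,\dots,x_N,x_1)$. It replaces $M$ by $L_1ML_1^{-1}$.
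\end{itemize}
A \emph{transfer map} is a composition of these moves and their inverses that restores the sequence of parameters. Its \emph{type} is the vector $k\in\Z^{\cP}$, where $k_a$ is the net number of times that $\rho$ carries a variable with parameter $a$ to the end of the tuple. Every type occurs. Up to inversion, Veselov's maps have as types the basis vectors $e_a$.

For $N=2n$ and parameters $(a,b,\dots,a,b)$, the \emph{staircase map} is $S_n=\rho R_1R_3\cdots R_{2n-1}$:
\begin{equation}\label{stair}
S_n:(x_1,y_1,\dots,x_n,y_n)\mapsto(u_1,v_2,u_2,v_3,\dots,u_n,v_1),
\end{equation}
where $(u_i,v_i)=Y_{a,b}(x_i,y_i)$. It has type $e_b$, and $S_1=Y_{a,b}$. With site-dependent parameters $a_i,b_i$, the $n$-fold composite of (\ref{stair}) is a transfer map of type $\sum e_{b_i}$.

Induction on $N$ gives the following facts about $M$. In the NLS case,
\begin{equation}\label{shapeN}
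\kappa=\diag(1,0),\qquad M_{12}=p_1\lambda^{N-1}+\cdots,\qquad \deg M_{22}\le N-2 .
\end{equation}
In the DNLS case, with $\bar p=\sum p_i$ and $\bar q=\sum q_i$,
\begin{equation}\label{shapeD}
\kappa=\begin{pmatrix}1&0\\ \bar q&1\end{pmatrix},\qquad M_{12}=\bar p\lambda^{N-1}+\cdots,\qquad M_{21}(0)=M_{22}(0)=0 .
\end{equation}

All moves preserve the polynomial
\[
F(\lambda,\mu)=\det(\mu-M)=\mu^r+c_1(\lambda)\mu^{r-1}+\dots+c_r(\lambda),\qquad \deg c_j\le jN,
\]
and, in the DNLS case, the sums $\bar p,\bar q$. The polynomial $c_r$ and the coefficients of $\lambda^{jN}$ in $c_j$ depend only on the parameters. The other coefficients are the \emph{spectral invariants}
\[
I_1,\dots,I_d,\qquad d=Nr(r-1)/2 .
\]
Note that $\dim X=2d$. Let $\B\cong\C^d$ be the space of polynomials obtained by giving the $I_j$ arbitrary values. Let $\A$ be the set of roots of $c_r$; it has at least two elements. Put
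\[
K=\C(I_1,\dots,I_d)\ \ \text{(NLS, binomial)},\qquad K=\C(I_1,\dots,I_d,\bar q)\ \ \text{(DNLS)}.
\]
We treat the generators of $K$ as indeterminates. Proposition \ref{prop:lin} will show that they are indeed independent on $X$.

\subsection{Facts on Jacobians}

Let $C,C'$ be smooth projective curves with rational points over a field $K$ of characteristic zero, and let $J,J'$ be their Jacobians. We use three standard results.
\begin{itemize}
\item[(J1)] $\Hom_K(J,J')$ is the quotient of $\Pic(C\times C')$ by the pull-backs from the two factors. For $C=C'$, the diagonal corresponds to the identity \cite[\S6]{Mi}.
\item[(J2)] If the genus is at least $2$, every $K$-isomorphism $J\to J'$ that respects the canonical polarisations equals $\pm\tau_*$ for a $K$-isomorphism $\tau:C\to C'$. This is Torelli's theorem; see \cite[\S12]{Mi} and \cite{La}.
\item[(J3)] Fix distinct rational points $\infty_1,\dots,\infty_r$ with local parameters. Consider pairs $(D;w)$, where $D$ is a divisor and $w\in\mathbb G_m^r$. Factor out the pairs formed by the divisor of a function and its leading coefficients at the $\infty_j$. The classes $[D;w]$ of degree zero form the generalised Jacobian $G$, which is an extension of $J$ by the torus $\mathbb G_m^r/\mathbb G_m$. For fixed $Q_0$, the map $Q\mapsto[Q-Q_0;1]$ is a morphism on $C\setminus\{\infty_j\}$ whose image generates $G$ \cite[Ch.~V]{Se}.
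\end{itemize}

\section{Invariants and symmetries of transfer maps}

\subsection{The generic spectral curve}

Let $t_0,t_1$ be the coefficients of $\lambda^0,\lambda^1$ in $-c_{r-1}$. Both are among the $I_j$. Let $K_0$ be the field generated over $\C$ by the other generators of $K$. Then
\begin{equation}\label{H}
F/\mu=H(\lambda,\mu)-t_0-t_1\lambda,\qquad H\in K_0[\lambda,\mu^{\pm1}].
\end{equation}
Our arguments rest on the fact that this expression is linear in $t_0$ and $t_1$.

\begin{lemma}\label{lem:curve}
The reducible polynomials have codimension at least $N(r-1)$ in $\B$. For $F$ in a dense open subset of $\B$, the following hold.
\begin{enumerate}
\item The affine curve $F=0$ is smooth and irreducible. For $\alpha\in\A$ we have $c_{r-1}(\alpha)\neq0$, so $\lambda-\alpha$ is a local parameter at $P_\alpha=(\alpha,0)$.
\item In the NLS and binomial cases, its completion has $r$ points $\infty_j$ over $\lambda=\infty$. At $\infty_j$, the function $1/\lambda$ is a local parameter and $\mu/\lambda^N=\kappa_{jj}$. In the DNLS case there is one point $\infty$, where $\lambda$ has a double pole.
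\item The form $\omega=d\lambda/F_\mu$ has no zeros or poles on the affine curve, and the genus is $g=d-r+1$. If $\dim X>4$, then $g\ge2$, and $\omega$ and $\lambda\omega$ are holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=F_1F_2$, with $F_i$ monic in $\mu$ of degree $r_i\ge1$. The roots $\mu$ are $O(\lambda^N)$. Hence the $F_i$ obey the same degree bounds as $F$, and their top coefficients are determined by a partition of the eigenvalues of $\kappa$. The polynomials $F_i(\lambda,0)$ have product $c_r$. At least one factor involves only non-zero eigenvalues, which fixes the leading coefficient of its $F_i(\lambda,0)$. So there are finitely many choices for these two polynomials. The remaining coefficients number $d-Nr_1r_2\le d-N(r-1)$.

Where $\mu\ne0$, the curve is a level set of $H-t_1\lambda$, so it is smooth for general $t_0$. At $P_\alpha$ we have $F_\mu=c_{r-1}(\alpha)$. This proves (1).

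In the NLS and binomial cases the eigenvalues of $\kappa$ are distinct. This gives (2) and $\ord_{\infty_j}\omega=N(r-1)-2$. In the DNLS case, $F_\mu^2=c_1^2-4c_2$ has degree $2N-1$ in $\lambda$. This gives (2) and $\ord_\infty\omega=2N-4$. Now (3) follows, because $\dim X>4$ means $N(r-1)\ge3$.
\end{proof}

We call such polynomials $F$ \emph{good}. From now on, $C$ is the smooth projective curve over $K$ defined by the generic $F$, and $J$ is its Jacobian. For $r=2$, let $\iota$ be the involution of $C$ over the $\lambda$-line.

The \emph{boundary} of $C$ consists of the points $P_\alpha$ and the points at infinity. They are all $K$-rational. Let $C^\circ$ be the complement of the boundary. For $a\in\cP$ define
\[
E_a=\begin{cases}P_{-a}-\infty_1&\text{(NLS)},\\ P_{-a}+P_0-2\infty&\text{(DNLS)},\\ \sum_{\alpha\in\Sigma_a}P_\alpha-\sum_j\infty_j&\text{(binomial)}.\end{cases}
\]
These divisors are linearly independent, and $\dv\mu=\sum m_aE_a$.

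\begin{lemma}\label{lem:MW}
The units of $K[C^\circ]$ form the group $K^*\mu^{\Z}$. The group $J(K)$ is the group of degree zero boundary divisors modulo $\Z\dv\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the polynomial ring in the generators of $K$, and let $\mathcal R=\mathcal O[\lambda,\mu^{\pm1}]/(F)$. Eliminating $t_0$ by (\ref{H}) shows that $\mathcal R$ is a polynomial ring over $\C[\lambda,\mu^{\pm1}]$. Hence $\mathcal R$ is factorial, with units $\C^*\mu^\Z$. Its localisation $K[C^\circ]$ is then factorial too. So every divisor on $C$ is equivalent to a boundary divisor.

Let $f\in\mathcal O$ be prime. Since $N(r-1)\ge2$, Lemma \ref{lem:curve} shows that $F$ is irreducible over the fraction field of $\mathcal O/(f)$. As $F$ is monic in $\mu$, it follows that $\mathcal R/(f)$ is a domain. Thus the primes of $\mathcal O$ stay prime in $\mathcal R$, and inverting them enlarges the unit group only to $K^*\mu^\Z$. The principal boundary divisors are therefore the multiples of $\dv\mu$.
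\end{proof}

\begin{lemma}\label{lem:End}
$\End_K(J)=\Z$. In particular, $J$ is simple over $K$.
\end{lemma}

\begin{proof}
Use coordinates $(\lambda,\mu),(\lambda',\mu')$ on $C^\circ\times C^\circ$. Where $\lambda\ne\lambda'$, the two equations can be solved for $t_0,t_1$. So this open set has a factorial coordinate ring, as in Lemma \ref{lem:MW}. Hence $\Pic(C\times C)$ is generated by fibres of the projections, the diagonal $\Delta$, and the components of the closure $\Delta'$ of $\{\lambda=\lambda',\ \mu\neq\mu'\}$.

The curve $\Delta'$ is irreducible over $K$. For $r=2$ it is the graph of $\iota$. For $r\ge3$, the equations $F(\lambda,\mu)=F(\lambda,\mu')=0$ with $\mu\ne\mu'$ and $\mu\mu'\neq0$ can be solved for the constant terms of $c_{r-1}$ and $c_{r-2}$. So a dense open subset of $\Delta'$ has as coordinate ring a localisation of a polynomial ring.

Modulo fibres, $\dv(\lambda-\lambda')=\Delta+\Delta'$. By (J1), the identity generates $\End_K(J)$. Simplicity follows from Poincar\'e's reducibility theorem.
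\end{proof}

\begin{lemma}\label{lem:points}
Let $\dim X>4$. Then $C(K)$ consists of the boundary points and, if $r=2$, the points $\iota P_\alpha$.
\end{lemma}

\begin{proof}
Let $Q\in C^\circ(K)$. The ring $K[C^\circ]$ is a localisation of $\mathcal R_0=K_0[\lambda,\mu^{\pm1},t_1]$. So $Q$ is cut out by a prime $f\in\mathcal R_0$. We first show that $f$ does not involve $t_1$.

Extend $\partial/\partial t_0$ and $\partial/\partial t_1$ to derivations $\partial_0,\partial_1$ of $K(C)$ that vanish on $K_0(\lambda)$. The derivation $\delta=\partial_1-\lambda\partial_0$ kills $\lambda$ and $H=t_0+t_1\lambda$, hence also $\mu$. So $\delta$ acts on $\mathcal R_0$ as the partial derivative in $t_1$.

At a boundary point, expand $f$ in powers of $\lambda-\alpha$, $\lambda^{-1}$ or $\lambda^{-1/2}$, with coefficients in $\bar K$. The $\partial_i$ act on the coefficients only, so $\partial_if/f$ is regular there. Hence the form
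\[
\frac{\delta f}{f}\,\omega=\frac{\partial_1f}{f}\,\omega-\frac{\partial_0f}{f}\,\lambda\omega
\]
is regular on the boundary. On $C^\circ$ it has at most a simple pole, at $Q$. By the residue theorem it has no pole. Since $\omega$ does not vanish at $Q$, it follows that $f$ divides $\delta f$. Comparing degrees in $t_1$ gives $\delta f=0$.

Thus $f$ defines a curve $\Gamma$ over $K_0$ in the $(\lambda,\mu)$-plane, and the residue field of $Q$ is $K_0(\Gamma)(t_1)$. This field equals $K=K_0(t_1)(H-t_1\lambda)$. So $H-t_1\lambda$ has degree one on $\Gamma$. As $t_1$ is transcendental, poles of $H$ and $\lambda$ cannot cancel. Each of them therefore has at most a simple pole, at one common point.

Suppose that $\lambda$ is not constant on $\Gamma$. Then $\mu\in K_0(\lambda)$ and $H=\ell_0+\ell_1\lambda$ on $\Gamma$, with $\ell_i\in K_0$. So $F$ becomes reducible when $t_0=\ell_0$ and $t_1=\ell_1$. This gives a family of reducible polynomials of codimension at most $2$, contrary to Lemma \ref{lem:curve}.

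Hence $\Gamma$ is a line $\lambda=\ell$. On it, $H=\mu^{r-1}+\dots+c_r(\ell)/\mu$ has degree one only if $r=2$ and $\ell\in\A$. In that case $Q=\iota P_\ell$.
\end{proof}

\subsection{Linearisation}

In the NLS and binomial cases, let $G$ be the group of (J3), with local parameter $1/\lambda$. In the DNLS case, let $G=J$. For $a\in\cP$ define
\[
s_a=[E_a;1,1]\ \ \text{(NLS)},\qquad s_a=[E_a]\ \ \text{(DNLS)},\qquad s_a=[E_a;\kappa_a]\ \ \text{(binomial)},
\]
and put $s_k=\sum k_as_a$. Then $s_m=0$, because it is the class of the function $\mu$.

The next proposition is a version of the constructions in \cite{Be,Ga,KV}. We prove it because we need it over $K$ and with repeated parameters.

\begin{proposition}\label{prop:lin}
The generators of $K$ are algebraically independent on $X$. There is a $K$-isomorphism $\C(X)\cong K(G)$ under which a transfer map of type $k$ is the translation by $s_k$.
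\end{proposition}

\begin{proof}
Let $x$ be a point of $X$, over any algebraically closed extension of $\C$, whose polynomial $F$ is good. Let $\psi=(\psi_1,\dots,\psi_r)^T$ be a non-zero solution of $M\psi=\mu\psi$ in rational functions on the spectral curve. Put $\dv\psi=\sum_Q(\min_j\ord_Q\psi_j)\,Q$.

In the NLS and binomial cases, $\psi$ is an eigenvector of $\kappa$ at $\infty_j$, so $\psi_i/\psi_j$ vanishes there for $i\neq j$. Let $w_j$ be the leading coefficient of $\psi_j$ at $\infty_j$, and put $\xi(x)=[\dv\psi;w]$.

In the DNLS case, put $\xi(x)=[\dv\psi]$. By (\ref{shapeD}), $c_1^2-4c_2=4\bar p\bar q\lambda^{2N-1}+\cdots$, so $\bar p\bar q\neq0$. It follows that $\psi_1/\psi_2=(\mu-M_{22})/M_{21}$ has a simple zero at $\infty$.

In all cases $\xi(x)$ does not depend on the normalisation of $\psi$.

\emph{Step 1: $F$, $\kappa$ and $\xi$ determine $M$.} The span of the $\psi_j$ over polynomials in $\lambda$ is stable under multiplication by $\mu$. It is therefore a fractional ideal on the smooth affine curve, and the $\psi_j$ are a basis of it. So every element of $H^0(-\dv\psi)$ has the form $\sum f_j(\lambda)\psi_j$ with polynomials $f_j$.

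These polynomials must be constant. In the NLS and binomial cases, take $f_j$ of maximal degree and look at $\infty_j$. In the DNLS case, the two terms have orders of different parity at $\infty$, so they cannot cancel. Thus the $\psi_j$ are a basis of $H^0(-\dv\psi)$.

Let $x'$ have the same $F$, $\kappa$ and $\xi$. After rescaling $\psi'$, we get $\psi'=B\psi$ with a constant matrix $B$, and so $M'=BMB^{-1}$. In the NLS and binomial cases, the values at the $\infty_j$ give $B=1$. In the DNLS case, $B$ commutes with $\kappa$ and preserves the image of $M(0)$, which is the first coordinate axis. So $B$ is scalar. In all cases $M'=M$.

\emph{Step 2: $M$ determines $x$.} We only use that $M(\alpha)$ has rank $r-1$ for each $\alpha\in\A$, which holds when $F$ is good. At a root $\alpha$ of $\det L_1$ we then have $\ker M(\alpha)=\ker L_1(\alpha)$.

In the binomial case these kernels are the eigenlines of $x_1$. In the DNLS case they are spanned by $(1,-q_1)$ and $(p_1,-a_1-p_1q_1)$. In the NLS case the kernel is spanned by $(1,-q_1)$, and (\ref{shapeN}) gives $p_1$. So $x_1$ is determined. We then repeat the argument with $ML_1^{-1}$.

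\emph{Step 3: independence.} Consider first NLS and DNLS. The rank condition of Step 2 holds at $x=0$, so a general $x$ is determined by $M$. Given $F$ and $M_{22}$, we know $M_{11}$ and the product $M_{12}M_{21}$, which is non-zero in general. This determines $M$ up to finitely many choices and one scalar. In the DNLS case the scalar is fixed by $\bar q$. By (\ref{shapeN}) and (\ref{shapeD}), $M_{22}$ has $N-1$ free coefficients. So the general level sets of the generators of $K$ have dimension at most $N$ for NLS, and at most $N-1$ for DNLS. Since $\dim X=2N$, the generators are independent.

In the binomial case we show that every good $F$ occurs. Put $D_\infty=\sum\infty_j$. Take a general divisor $D$ of degree $g+r-1$, away from infinity, and let $D_i=D-E_{a_1}-\dots-E_{a_i}$. Then $H^0(D_i-D_\infty)=0$ for $0\le i\le N$. By Riemann--Roch, $h^0(D_i)=r$ and $h^0(D_i+D_\infty)=2r$. Moreover $H^0(D_i)$ restricts isomorphically to each fibre of $\lambda$, so it has no base points.

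Hence there is a unique vector $\psi^{(i)}$ with entries in $H^0(D_i)$ such that, for every $j$, the value of $\lambda^{-i}\psi^{(i)}$ at $\infty_j$ is the $j$th column of $\kappa_{a_i}\cdots\kappa_{a_1}$. The entries of $\psi^{(i-1)}$ and $\lambda\psi^{(i-1)}$ form a basis of $H^0(D_{i-1}+D_\infty)$, which contains $H^0(D_i)$. Thus
\[
\psi^{(i)}=\kappa_{a_i}(\lambda-x_i)\psi^{(i-1)}
\]
for a constant matrix $x_i$. For $\alpha\in\Sigma_{a_i}$, the order of $\psi^{(i)}$ at $P_\alpha$ exceeds that of $\psi^{(i-1)}$. So $x_i$ has spectrum $\Sigma_{a_i}$. Finally $D_N=D-\dv\mu$, and uniqueness gives $\psi^{(N)}=\mu\psi^{(0)}$. The resulting $M$ therefore has characteristic polynomial $F$.

\emph{Step 4: birationality.} We may take for $\psi$ a column of the adjugate of $\mu-M$. So $\xi$ defines a rational map over $K$, from the generic level set to the variety of classes of a fixed degree. The target has a $K$-point, by which we identify it with $G$. The map is injective by Steps 1 and 2. By Step 3, both sides have dimension $d$, or $N-1$ for DNLS. So the map is birational.

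\emph{Step 5: the moves.} The $R_i$ preserve $M$, hence $\xi$. The move $\rho$ replaces $\psi$ by $L_1\psi$. At a finite point, this does not change the order if $\det L_1\neq0$. Nor does it if $\mu\ne0$, because $L_N\cdots L_2(L_1\psi)=\mu\psi$.

The remaining finite points are the $P_\alpha$ with $\det L_1(\alpha)=0$. There $\psi$ spans $\ker M(\alpha)=\ker L_1(\alpha)$, so the order increases. It increases by exactly one, because $\alpha$ is a simple root of $\det L_1$.

At infinity, the leading terms change as follows. For NLS, that of $\psi_1$ at $\infty_1$ is multiplied by $\lambda$, and that of $\psi_2$ at $\infty_2$ is unchanged. In the binomial case, that of $\psi_j$ at $\infty_j$ is multiplied by $(\kappa_{a_1})_{jj}\lambda$. For DNLS, $L_1/\lambda$ is invertible at $\infty$, so the order drops by $2$. In all cases $\xi(\rho x)=\xi(x)+s_{a_1}$.
\end{proof}

\subsection{Invariants}

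\begin{thm}\label{thm:inv}
Let $T$ be a transfer map of type $k$.
\begin{enumerate}
\item $T$ is the identity if and only if $k\in\Z m$. It has finite order if and only if $k\in\mathbb Qm$.
\item If $T$ has infinite order, then $s_k$ generates a Zariski dense subgroup of $G$, and
\[
\Inv(T)=K .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:MW}, the image of $s_k$ in $J$ vanishes exactly when $k\in\Z m$. Together with $s_m=0$, this proves (1).

Next we show that $G$ has no non-trivial characters, even over $\bar K$. This is clear if $G=J$. Otherwise, compose a character with the morphism in (J3). This gives a function whose divisor is supported at infinity. Such a divisor is $K$-rational, so it is already principal over $K$. By Lemma \ref{lem:MW} it is zero. The function is therefore constant, and the character is trivial.

Let $G_1$ be the identity component of the closure of $\Z s_k$. It is defined over $K$. Its image in $J$ is a non-zero abelian subvariety, hence all of $J$ by Lemma \ref{lem:End}. So $G/G_1$ is a torus, and it is trivial because $G$ has no characters.

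The translations that fix a rational function on $G$ form a closed subgroup. An invariant of $T$ is therefore fixed by all of $G$, and so lies in $K$.
\end{proof}

\begin{remark}\label{rem:Liouville}
In the NLS and binomial cases, the moves preserve the Sklyanin bracket, and the $I_j$ are in involution \cite{KP1,KP2,FT}. So Proposition \ref{prop:lin} gives Liouville integrability, and Theorem \ref{thm:inv} shows that this is the exact degree of integrability. A transfer map of infinite order is never superintegrable. Any Poisson structure for which it is Liouville integrable with rational invariants has full rank and gives the same foliation.
\end{remark}

\subsection{Equivalence and symmetries}

Primes now refer to a second system from our three families. Call a transformation
\begin{equation}\label{phi}
\varphi(\lambda,\mu)=(\eta\lambda+\theta,\ \gamma\mu),\qquad \eta,\gamma\in\C^*,\quad\theta\in\C,
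\end{equation}
\emph{admissible} if the two systems have the same family, $r$ and $N$, and $F'\mapsto\gamma^{-r}F'\circ\varphi$ maps $\B'$ onto $\B$. The last condition means that $c'_r(\eta\lambda+\theta)=\gamma^rc_r(\lambda)$, and that the eigenvalues of $\kappa'$ are $\gamma\eta^{-N}$ times those of $\kappa$.

An admissible $\varphi$ identifies $K'$ with $K$, where we set $\bar q'=\bar q$ for DNLS. It also identifies $C$ with $C'$, and induces an isomorphism $\varphi_*:G\to G'$. Explicitly, $\varphi_*[D;w]=[\varphi D;w']$, where the entry of $w'$ at $\varphi(\infty_j)$ is
\begin{equation}\label{push}
\eta^{\ord_{\infty_j}D}\,w_j .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $G,G'$ be connected commutative algebraic groups over $K$, and let $s\in G(K)$ and $s'\in G'(K)$ generate dense subgroups. Let $\Phi$ be a $K$-birational map with $\Phi(z+s)=\Phi(z)+s'$. Then $\Phi=\Psi+z_0$, where $z_0\in G'(K)$ and $\Psi$ is a group isomorphism with $\Psi(s)=s'$.
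\end{lemma}

\begin{proof}
The indeterminacy locus of $\Phi$ is a proper closed subset stable under $\Z s$, so it is empty. The same holds for $\Phi^{-1}$. The morphism $\Psi=\Phi-\Phi(0)$ sends $js$ to $js'$. It is additive on the dense set $\Z s\times\Z s$, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:iso}
Suppose that $r=r'$ and $\dim X>4$. Identify $K'$ with $K$ by any $\C$-isomorphism, and let $\tau:C\to C'$ be a $K$-isomorphism. Then $\tau$, or possibly $\tau\iota$ if $r=2$, is the restriction of an admissible $\varphi$, and $F'\circ\varphi=\gamma^rF$.
\end{lemma}

\begin{proof}
Equality of the genera gives $N=N'$. The map $\tau$ sends $C(K)$ onto $C'(K)$, and these sets are given by Lemma \ref{lem:points}.

\emph{Case $r\ge3$.} Here $\tau$ maps $C^\circ$ onto $C'^\circ$. By Lemma \ref{lem:MW}, $\tau^*\mu'=\gamma\mu^{\pm1}$ with $\gamma\in K^*$. The functions $\mu$ and $\mu'$ each have $r$ distinct poles and at least $2r$ distinct zeros. So the exponent is $+1$, and $\tau$ preserves the points at infinity.

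Thus $\tau^*\lambda'=\sum_{i<r}f_i(\lambda)\mu^i$ with polynomials $f_i$, and its poles are simple. The $\kappa_{jj}$ are distinct, so by the Vandermonde determinant this sum has a pole of order $\max_i(\deg f_i+iN)$ at some $\infty_j$. As $N\ge2$, we get $\tau^*\lambda'=\eta\lambda+\theta$. This affine map sends $\A$ to $\A'$, so $\eta,\theta\in\C$. Comparing the equations of the curves gives $F'\circ\varphi=\gamma^rF$. Setting $\mu=0$ then gives $\gamma\in\C$.

\emph{Case $r=2$.} The hyperelliptic involution is unique, so $\tau$ commutes with $\iota$, and $\tau^*\lambda'=h(\lambda)$ with $h\in PGL_2(K)$. The map $h$ sends $\A\cup\{\infty\}$ onto $\A'\cup\{\infty\}$. These sets have at least three elements, so $h\in PGL_2(\C)$.

By Lemma \ref{lem:MW}, the functions $f$ with divisor supported on $C(K)$ are generated by $K^*$, $\mu$ and the $\lambda-\alpha$, $\alpha\in\A$. The quotients $f/\iota^*f$ therefore form an infinite cyclic group, generated by $\nu=\mu/\iota^*\mu$. Hence $\tau^*\nu'=\nu^{\pm1}$. Since $\nu+2+\nu^{-1}=c_1^2/c_2$, we obtain
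\begin{equation}\label{ratio}
\big((c_1')^2/c_2'\big)\circ h=c_1^2/c_2 .
\end{equation}

Every point of $\A$ is a pole of $c_1^2/c_2$. For NLS, the point $\infty$ is also a pole, and its order $N$ exceeds the other orders $m_a$. In the other two families it is not a pole. It is a branch point of $C$ only for DNLS. So the two systems belong to the same family, and $h$ is affine.

As $c_1$ and $c_2$ are coprime, (\ref{ratio}) gives $c_2'\circ h=\gamma^2c_2$ and $c_1'\circ h=\gamma c_1$ for some $\gamma\in\C^*$. So $\tau^*\mu'$ equals $\gamma\mu$ or $\gamma\iota^*\mu$.

In both cases, the identity $F'\circ\varphi=\gamma^rF$ implies that $\varphi$ is admissible.
\end{proof}

\begin{thm}\label{thm:conj}
Let $T,T'$ be transfer maps of infinite order and of types $k,k'$, and let $\dim X>4$. Then $T$ and $T'$ are birationally conjugate if and only if there is an admissible $\varphi$ with
\[
\varphi_*s_k=\pm s'_{k'} .
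\]
Every conjugacy acts on the spectral invariants through such a $\varphi$.
\end{thm}

\begin{proof}
Given $\varphi$, the isomorphism $\pm\varphi_*$ is a conjugacy, by Proposition \ref{prop:lin}.

Conversely, let $\Phi T=T'\Phi$. By Theorem \ref{thm:inv}, $\Phi^*$ identifies $K'$ with $K$. Lemma \ref{lem:rigid} then gives an isomorphism $\Psi:G\to G'$ with $\Psi(s_k)=s'_{k'}$. It maps the maximal torus onto the maximal torus. The rank of this torus is $r-1$, or $0$ for DNLS, so $r=r'$.

Let $\bar\Psi:J\to J'$ be the induced isomorphism. The pull-back of the canonical polarisation of $J'$ differs from that of $J$ by a $K$-automorphism of $J$. By Lemma \ref{lem:End} this automorphism is $\pm1$, and by positivity it is $1$. We can now apply (J2) and Lemma \ref{lem:iso}. Since $\iota_*=-1$, we get $\bar\Psi=\epsilon\varphi_*$ on $J$, with $\epsilon=\pm1$ and $\varphi$ admissible.

The homomorphism $\Psi-\epsilon\varphi_*$ maps $G$ into the torus of $G'$. It is trivial because $G$ has no characters. So $\varphi_*s_k=\epsilon s'_{k'}$. The last assertion is the identity $F'\circ\varphi=\gamma^rF$.
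\end{proof}

A \emph{gauge transformation} is a birational map that conjugates all the $L_i$ by the same diagonal matrix with entries in $K$. Let $\Sym_0(T)$ be the subgroup of $\Sym(T)$ that fixes every $I_j$.

\begin{thm}\label{thm:sym}
Let $T$ be a transfer map of infinite order and of type $k$.
\begin{enumerate}
\item In the NLS and binomial cases, $\Sym_0(T)=G(K)$. This group is an extension of $J(K)$ by the gauge group $(K^*)^r/K^*$.
\item In the DNLS case, $\Sym_0(T)=J(K)\times PGL_2(\C(I_1,\dots,I_d))$. The second factor is the gauge group.
\item If $\dim X>4$, then $\Sym(T)/\Sym_0(T)$ is finite. It is the group of admissible transformations $\varphi$ of the system to itself with $\varphi_*s_k=\pm s_k$.
\end{enumerate}
The group $J(K)$ is given by Lemma \ref{lem:MW}.
\end{thm}

\begin{proof}
Let $\Phi\in\Sym(T)$ fix $K$ pointwise. In Lemma \ref{lem:rigid} we then have $\Psi(s_k)=s_k$, so $\Psi$ is the identity, by density. Thus $\Phi$ is a translation by a point of $G(K)$. Conversely, all such translations commute with $T$.

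In the NLS and binomial cases, conjugation by $\diag(w)$ adds $[0;w]$ to $\xi$. Also $G(K)\to J(K)$ is onto, since a boundary divisor $D$ lifts to $[D;1]$. This proves (1).

In the DNLS case, an element of $\Sym_0(T)$ preserves $K$. So it acts on $\bar q$ by a M\"obius transformation $\chi$ over $\C(I_1,\dots,I_d)$. The gauge transformation $(p_i,q_i)\mapsto(fp_i,q_i/f)$ with $f=\bar q/\chi(\bar q)$ induces $\chi$ and does not change $\xi$. It commutes with the translations by $J(K)$, because boundary points do not depend on $\bar q$. This proves (2).

For (3), note that an admissible $\varphi$ is determined by its action on $\B$. Indeed, suppose that this action is trivial. Varying $t_0$ and $t_1$ gives $\gamma^{r-1}=1$, $\eta=1$ and $\theta=0$, and then $c_r$ gives $\gamma^r=1$. So Theorem \ref{thm:conj} and its proof give a homomorphism from $\Sym(T)$ onto the stated group, with kernel $\Sym_0(T)$. That group is finite, because $\eta\lambda+\theta$ permutes $\A$ and $\gamma^r=\eta^{\deg c_r}$.
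\end{proof}

\section{Transfer maps for NLS type equations}

In this section indices are taken modulo $N$, and $|k|=\sum k_a$. A bijection $h:\cP\to\cP'$ acts on types by $h_*e_a=e_{h(a)}$.

\subsection{The NLS equation}

Put $f_i=a_i+p_iq_i-p_{i+1}/p_i$, and define a map $V$ by
\begin{equation}\label{toda}
\tilde p_i=p_{i+1}\Big(a_i-f_{i+1}-\frac{p_{i+1}}{p_i}\Big),\qquad \tilde q_i=-\frac1{p_{i+1}} .
\end{equation}
Multiplying out shows that $\tilde L_iW_i=W_{i+1}L_i$, where
\[
W_i=\begin{pmatrix}\lambda+f_i&p_i\\-1/p_i&0\end{pmatrix}
\]
is the known Darboux matrix of Toda type \cite{KMX}.

\begin{proposition}\label{prop:NLS}
Let $T,T'$ be NLS transfer maps of infinite order and of types $k,k'$.
\begin{enumerate}
\item $\Inv(T)$ is generated by the $N$ non-constant coefficients of $\tr M$.
\item $\Sym_0(T)\cong(\Z^{\cP}/\Z m)\times\Z\times K^*$. The factors are the transfer maps, the powers of $V$ and the gauge transformations.
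\item For $N\ge3$, the maps $T,T'$ are conjugate if and only if there is a map $h(a)=\eta a+\mathrm{const}$ with
\[
\eta^N=\eta^{|k|}=1,\qquad h_*m=m',\qquad h_*k\equiv\pm k'\pmod{\Z m'} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Theorem \ref{thm:inv}.

The map $V$ replaces $\psi$ by $W_1\psi$. As $\det W_1=1$, orders at finite points do not change. At $\infty_1$, the leading term of $\psi_1$ is multiplied by $\lambda$. At $\infty_2$ we have $\psi_1/\psi_2=M_{12}/(\mu-M_{11})=-p_1/\lambda+\cdots$, so the leading term of $\psi_2$ is divided by $\lambda$. Hence $V$ is the translation by $[\infty_2-\infty_1;1,1]$. The $E_a$ and $\infty_2-\infty_1$ form a basis of the degree zero boundary divisors, and $s_m=0$. So Theorem \ref{thm:sym} gives (2).

Admissibility requires $\gamma=\eta^N$ and $\gamma^2=\eta^N$, that is, $\gamma=\eta^N=1$. The remaining requirement is $h_*m=m'$, where $h(a)=\eta a-\theta$. By (\ref{push}),
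\[
\varphi_*s_k=s'_{h_*k}+[0;\eta^{-|k|},1].
\]
Projecting the condition of Theorem \ref{thm:conj} to $J'$ gives $h_*k\equiv\pm k'$. What is then left of it is $\eta^{|k|}=1$.
\end{proof}

\subsection{The DNLS equation}

In this case define $V$ by
\begin{equation}\label{volterra}
\tilde p_i=q_i,\qquad \tilde q_i=p_{i-1}+\frac{a_{i-1}}{q_{i-1}}-\frac{a_i}{q_i}.
\end{equation}
It interchanges $\bar p$ and $\bar q$, and it satisfies $\tilde L_iW_i=W_{i+1}L_i$ with
\[
W_i=\begin{pmatrix}0&1\\ \lambda&-p_{i-1}-a_{i-1}/q_{i-1}\end{pmatrix}.
\]

\begin{proposition}\label{prop:DNLS}
Let $T,T'$ be DNLS transfer maps of infinite order and of types $k,k'$.
\begin{enumerate}
\item $\Inv(T)$ is generated by $\bar q$ and the $N$ non-constant coefficients of $\tr M$.
\item $\Sym_0(T)\cong(\Z^{\cP}/\Z m)\times\Z\times PGL_2(\C(I_1,\dots,I_N))$. It is generated by the transfer maps, $V$ and the gauge transformations.
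\item For $N\ge3$, the maps $T,T'$ are conjugate if and only if there is a map $h(a)=\eta a$ with
\[
h_*m=m',\qquad h_*k\equiv\pm k'\pmod{\Z m'} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Theorem \ref{thm:inv}.

The order of $W_1\psi$ at any point is that of $(\psi_2,\lambda\psi_1)$. Compared with $\psi$, it drops by one at $\infty$. It rises by one at $\iota P_0$, where $\psi$ lies in the image of $M(0)$. At $P_0$ the vector $\psi$ lies outside this image, so the order is unchanged, as it is at all other points. Thus $V$ adds $[\iota P_0-\infty]=[\infty-P_0]$ to $\xi$. The $E_a$ and $\infty-P_0$ form a basis of the degree zero boundary divisors, so Theorem \ref{thm:sym} gives (2).

The only root of $c_2$ of multiplicity $N$ is $0$. So the admissible maps are those with $\theta=0$, $\gamma=\eta^N$ and $h_*m=m'$. For them $\varphi_*s_k=s'_{h_*k}$, and (3) follows.
\end{proof}

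\begin{remark}
The DNLS transfer maps are also Liouville integrable. Take the bracket $\{p_i,q_j\}=\delta_{ij}-\delta_{i+1,j}$, with all other brackets zero. Its Casimir functions are $\bar p,\bar q$, and for $N=2$ it is the bracket of \cite{KR,KRM}. Up to sign, its leaves carry the form $\sum_{i<j}dp_i\wedge dq_j$. On the leaves this form is preserved by $\rho$. It is preserved by the $R_i$ because $Y_{a,b}$ preserves $p+p'$ and $q+q'$, and $dv_1\wedge du_2=dp\wedge dq'$, where $v_1,u_2$ denote components.

Write $q_i=z_i-z_{i-1}$, with canonical pairs $(p_i,z_i)$ and $z_0=z_N-\bar q$. Put
\[
U(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad Z_i=U(-z_i)\begin{pmatrix}a_i&p_i\\0&0\end{pmatrix}U(z_i).
\]
Then $\tr M=\tr\big(U(\bar q)(\lambda+Z_N)\cdots(\lambda+Z_1)\big)$, and the entries of each $Z_i$ obey the $\mathfrak{gl}_2$ Lie--Poisson relations. This is a twisted Heisenberg chain, so the $I_j$ commute \cite{FT}. Their independence is part of Proposition \ref{prop:lin}.
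\end{remark}

\subsection{The periodic problems}

\begin{corollary}\label{cor:stair}
Let $n\ge2$ and $a\neq b$, and let $S_n$ be the NLS or DNLS staircase map (\ref{stair}).
\begin{enumerate}
\item $\Sym(S_n)$ is generated by $S_n$, the shift $\rho^2$, the map $V$ and the gauge transformations. It is isomorphic to $\Z^2\times\Z/n\times K^*$ for NLS, and to $\Z^2\times\Z/n\times PGL_2(\C(I_1,\dots,I_{2n}))$ for DNLS.
\item $S_n$ is not a proper power of any birational map.
\item The staircase maps with parameters $(a,b)$ and $(a',b')$ are conjugate if and only if $a-b=a'-b'$ for NLS, and if and only if $a/b=a'/b'$ for DNLS.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $k=e_b$ and $m=n(e_a+e_b)$. As $n\ge2$, we have $e_a\not\equiv\pm e_b$ modulo $m$. So a map $h$ as in Propositions \ref{prop:NLS} and \ref{prop:DNLS} must send $a$ to $a'$ and $b$ to $b'$. For NLS, $|k|=1$ also forces $\eta=1$. This proves (3).

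It also shows that the finite group of Theorem \ref{thm:sym} is trivial. The group $\Z^{\cP}/\Z m\cong\Z\times\Z/n$ is generated by the types of $S_n$ and $\rho^2$, which gives (1).

Finally, $k\mapsto k_b-k_a$ extends to a homomorphism $\Sym(S_n)\to\Z$ sending $S_n$ to $1$. Any root of $S_n$ lies in $\Sym(S_n)$, so (2) follows.
\end{proof}

We end with the maps studied in \cite{KR}.

\begin{corollary}
Let $T_n=Y_{a_1,b_1}\times\dots\times Y_{a_n,b_n}$ be of NLS or DNLS type, with $a_i\neq b_i$ for all $i$. Then the invariants listed in \cite{KR} generate $\Inv(T_n)$. For $n\geq2$, the map $T_n$ is not conjugate to any transfer map in the sense of Section 2.
\end{corollary}

\begin{proof}
Let $K_i,C_i,J_i,G_i$ belong to the $i$th factor. The invariants of \cite{KR} generate the compositum $K$ of the $K_i$. Over $K$, the map $T_n$ is a translation on $\prod G_i$.

For $i\ne j$, eliminating the two variables $t_0$ shows that $C_i^\circ\times C_j^\circ$ has a factorial coordinate ring. By (J1), the elliptic curves $J_i$ are pairwise non-isogenous over $K$. The closure of the group generated by the translation maps onto each $J_i$, and hence onto $\prod J_i$. Since $\prod G_i$ has no characters, this closure is all of $\prod G_i$. So $\Inv(T_n)=K$.

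By Lemma \ref{lem:rigid}, a conjugacy with a transfer map would make $\prod J_i$ isomorphic to a Jacobian that is simple over $K$. This is impossible for $n\ge2$.
\end{proof}

\section{Conclusions}

For the NLS, DNLS and binomial Yang--Baxter maps, we found all rational invariants of the transfer maps of infinite order. In dimension greater than four, we also found their centralisers and their birational conjugacy classes. In particular, no birational change of variables decouples the staircase dynamics into the products considered in \cite{KR}.

The following problems remain open here.
\begin{enumerate}
\item Treat binomial Lax matrices with a non-regular twist or with repeated eigenvalues. These include the matrix KdV and vector NLS maps, which have non-abelian symmetries.
\item Extend Theorem \ref{thm:conj} and part (3) of Theorem \ref{thm:sym} to dimension four. There the spectral curve is elliptic, and Lemma \ref{lem:points} fails.
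\item Decide whether Theorem \ref{thm:inv} has an analogue for meromorphic invariants.
\end{enumerate}

\end{document}
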